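# Normal modes in fluids: Collisons, translatons, and the rest of the spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

Instantaneous normal modes of liquids have been interpreted as an interpolation between solid-like vibrations and two kinds of gas modes, two-atom collisons and one-atom translatons. The gas end of this picture rests on simulations. In this work, we treat it analytically. For steep pair potentials, we prove that the minimum spanning tree of a snapshot asymptotically diagonalizes the dynamical matrix, uniformly in the number of atoms and for correlated liquids as well as gases. At infinite temperature, collisons, single-atom modes, and a third class of cluster modes occur in the ratio 8:11:8. The imaginary fraction ranges from 1/3 to 2/3, depending on the potential. For the Lennard-Jones potential at infinite temperature, we prove that the fraction of eigenvectors within $\varepsilon$ of a collison or translaton is $O(\varepsilon^{1/5})$ in the thermodynamic limit. Collisons and translatons therefore do not exhaust the gas spectrum, and the high temperature limit is not universal.

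## I. Introduction

Diagonalizing the dynamical matrix of a fluid snapshot gives a complete set of atomic motions, with both real and imaginary frequencies [1,2]. Unlike phonons, these modes have no symmetry that fixes their form. Limits in which they can be found exactly are therefore valuable as reference points.

Moon, Lindsay, and Egami proposed $T\to\infty$ at constant volume as such a reference [3]. In simulations of Lennard-Jones (LJ) argon up to $10^8$ K, they found a growing population of two-atom modes with inverse participation ratio (IPR) 1/2 and phase quotient (PQ) $-1$, which they named collisons. They also found modes concentrated on one atom, named translatons. They anticipated that collisons govern the limiting spectrum and that the limit is independent of the potential. Related work takes equal numbers of real and imaginary modes as the signature of a gas [4,5]. To our knowledge, none of these expectations has been derived.

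Existing analytical work covers parts of the problem. Larsen and Stratt associated the highest frequency modes of liquids with mutual nearest neighbors [6]. Cavagna, Giardina, and Parisi computed a low density spectrum in one dimension [7]. For positive scalar springs, Hastings [8] and Amir, Oreg, and Imry [9] developed renormalization schemes that eliminate the stiffest degrees of freedom first. Closest to our construction, Read showed that on a fixed finite graph with infinitely disordered positive couplings, the eigenvectors follow Kruskal's minimum spanning tree algorithm [10]. We borrow this idea, but fluids pose three further difficulties. Their springs are matrices of indefinite sign, so a stiff bond need not be rigid. Their positions are correlated. Finally, successive bond strengths are not well separated in a large system.

In this work, we overcome these difficulties with a local force balance and an entropy bound. For steep potentials, we obtain the shapes, frequencies, and populations of the modes. We then turn to the LJ potential itself and bound its collison and translaton populations at infinite temperature. All results are analytical.

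## II. Methods

We consider $N$ atoms of unit mass in a periodic cube of volume $N$, so that the mean spacing is the unit of length. Distances follow the minimum image convention and are distinct with probability one. For a pair potential $U$, the dynamical matrix acts as

$$
(Du)_i=\sum_{j\ne i}K_{ij}(u_i-u_j),\qquad K_{ij}=U''(r)\,\hat r\hat r^T+\frac{U'(r)}{r}\,(1-\hat r\hat r^T), \tag{1}
$$

where $r=r_{ij}$ and $\hat r$ is the bond direction. Its eigenvalues are $\omega_\alpha^2$, with orthonormal eigenvectors $\boldsymbol e_\alpha$. We write $k_+$ and $k_-$ for the larger and smaller of $|U''|$ and $|U'|/r$. Positive constants $C$ and $c$ may change from line to line.

A unit vector $u$ has IPR $=\sum_i|u_i|^4$ and PQ $=\sum u_i\cdot u_j/\sum|u_i\cdot u_j|$, where the last two sums run over pairs within a fixed distance $d_c$. Let $\varepsilon\le1/10$. An eigenvector is an *$\varepsilon$-collison* if it is within $\varepsilon$ of a unit vector that displaces only two atoms, equally and oppositely, with $r_{ij}\le d_c$. It is an *$\varepsilon$-translaton* if it is within $\varepsilon$ of a unit vector that displaces only one atom. These atoms have amplitude at least 0.6. Since $\sum_\alpha|\boldsymbol e_{\alpha,i}|^2=3$, each atom carries at most eight such modes.

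Snapshots are drawn from any probability density $p$ with bounded excess entropy per atom,

$$
s=\frac1N\int p\ln(N^Np)\le s_0. \tag{2}
$$

At $T=\infty$, the positions are independent and uniform, and $s=0$. In the canonical ensemble, $Ns=-\beta\langle E\rangle-\ln(Z_N/N^N)$. Suppose that $E\ge-E_1N$ always, and that $E\le E_2N$ when the atoms singly occupy certain $N$ disjoint balls of volume $v_0$. Then $Z_N\ge N!\,v_0^Ne^{-\beta E_2N}$, so $s\le\beta(E_1+E_2)+1-\ln v_0$. For soft spheres, small balls on an FCC lattice thus give Eq. (2), for large $N$ and uniformly in the steepness, at any $T>0$ and any density below close packing.

We call a family of potentials with parameter $n\to\infty$ *steep* if

$$
k_-(r)\ge e^{-n\phi(r)-o(n)},\qquad \sup_{r'\ge r}r'^4k_+(r')\le e^{-n\phi(r)+o(n)} \tag{3}
$$

for some continuous, strictly increasing $\phi$. These bounds must hold uniformly on compact sets of distances that avoid a finite set $\Omega$ containing 0. On such sets we also require, for large $n$, that $U''$ and $U'/r$ have opposite signs and that the logarithms of their magnitudes have slope at most $-1$. Examples are:

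- Soft spheres, $U\propto(\sigma/r)^n$, with $\phi=\ln(r/\sigma)$.
- Generalized LJ potentials, $U\propto(\sigma/r)^n-(\sigma/r)^{n/2}$, with $\Omega=\{0,\sigma\}$ and the same $\phi$ halved for $r>\sigma$.
- A *fixed* Born-Mayer, Yukawa, or stable Morse potential in the dilute limit. Here $n$ is the mean spacing divided by the decay length, and $\phi=r$.

To construct the modes, we go through all pairs in order of increasing length. Whenever a pair connects two different clusters, we keep it and merge the clusters. The $N-1$ pairs kept form the minimum spanning tree [11]. Suppose that a tree bond $\tau$ merges clusters $A$ and $B$, of sizes $a\le b$. For each of three orthonormal eigenvectors $v$ of $K_\tau$, with eigenvalue $\kappa$, we define a *tree mode* $\psi$ and its predicted eigenvalue $\lambda$ by

$$
\psi=\sqrt\mu\left(\frac{\mathbf 1_A}{a}-\frac{\mathbf 1_B}{b}\right)v,\qquad \lambda=\frac\kappa\mu,\qquad \mu=\frac{ab}{a+b}. \tag{4}
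$$

Each tree mode sums to zero and is constant on every earlier cluster. Together with the three uniform translations, the tree modes therefore form an orthonormal basis. We measure the spectral width of a tree mode by

$$
\Gamma(\psi)=\sum_\alpha(\psi\cdot\boldsymbol e_\alpha)^2\,\frac{(\omega_\alpha^2-\lambda)^2}{\omega_\alpha^4+\lambda^2}\le2, \tag{5}
$$

setting $\Gamma=1$ if $\lambda=0$. For $0<t\le1$, the weight of $\psi$ on eigenvalues with $|\omega^2-\lambda|\ge t|\lambda|$ is at most $5\Gamma/t^2$.

## III. Results

### A. Normal modes for steep potentials

**Result 1.** For every steep family and every $s_0$,

$$
\lim_{n\to\infty}\ \sup_{N,\,p}\ \frac1N\Big\langle\sum_\psi\Gamma(\psi)\Big\rangle=0, \tag{6}
$$

where the supremum is over all $N$ and all ensembles obeying Eq. (2).

In particular, the thermodynamic limit may be taken first. We begin with a bound on $\Gamma$ for a single snapshot and then show that it applies to almost all tree bonds.

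*Force balance.* – Grow a set from an atom $x$ as in Prim's algorithm [12]. Start with $S_1=\{x\}$, let $f_l$ be the shortest pair leaving $S_l$, and add its outer atom to obtain $S_{l+1}$. Given an integer $M$ and $\eta>0$, call $x$ *regular* if, for every $l\le\min(M,N-1)$, we have $k_-(f_l)>0$ and

$$
\sum_{g\text{ leaving }S_l,\ g\ne f_l}k_+(g)\le\eta\,k_-(f_l). \tag{7}
$$

We claim that if both ends $x\in A$ and $y\in B$ of a tree bond $\tau$ are regular and $a\le M$, then its three modes satisfy

$$
\sqrt\Gamma\le10M^2\eta+4\sqrt{a/M}, \tag{8}
$$

where the last term is absent if $b\le M$.

Take any $u$ with $\|u\|\le1$ and $\|Du\|\le|\lambda|$. Internal forces cancel when Eq. (1) is summed over $S_l$. Writing $f_l=\{i,j\}$ with $i\in S_l$, Eq. (7) gives

$$
\Big|\sum_{m\in S_l}(Du)_m-K_{f_l}(u_i-u_j)\Big|\le2\eta\,k_-(f_l). \tag{9}
$$

This holds whatever the signs of the springs.

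The growth from $x$ exhausts $A$ before using $\tau$, so $S_a=A$ and $f_a=\tau$. For $l<a$, the bond $\tau$ appears in the sum in Eq. (7), and hence $|\lambda|\le2k_+(\tau)\le2\eta k_-(f_l)$. The sum in Eq. (9) has magnitude at most $\sqrt M|\lambda|$, so $|u_i-u_j|\le4\sqrt M\eta$. Adding up the steps yields

$$
|u_i-u_x|\le\zeta\equiv4M^{3/2}\eta\qquad(i\in A). \tag{10}
$$

Likewise, $|u_i-u_y|\le\zeta$ on the first $\min(b,M)$ atoms grown from $y$.

Let $u_A$ and $F_A$ be the averages of $v\cdot u_i$ and $v\cdot(Du)_i$ over $A$, and similarly for $B$. Then

$$
\frac{\psi\cdot(D-\lambda)u}{\sqrt\mu}=\Big[F_A-\frac\kappa a(u_A-u_B)\Big]-\Big[F_B+\frac\kappa b(u_A-u_B)\Big]. \tag{11}
$$

If $b\le M$, Eqs. (9) and (10) bound the two brackets by $(2\zeta+2\eta)|\kappa|/a$ and $(2\zeta+2\eta)|\kappa|/b$. These add up to $(2\zeta+2\eta)|\lambda|$.

If $b>M$, normalization gives $|u_y|\le M^{-1/2}+\zeta$ and $|u_B|\le M^{-1/2}$. The first bracket is then at most $(2\zeta+2\eta+2M^{-1/2})|\lambda|$. Each term in the second bracket is at most $M^{-1/2}|\lambda|$, because $\|Du\|\le|\lambda|$ and $|u_A-u_B|\le\mu^{-1/2}$.

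Since $\mu\le a\le M$, in both cases $|\psi\cdot(D-\lambda)u|/|\lambda|$ is bounded by the right side of Eq. (8). If $\Gamma>0$, choose

$$
u=|\lambda|\,\Gamma^{-1/2}(D-\lambda)(D^2+\lambda^2)^{-1}\psi.
$$

This vector obeys $\|u\|^2+\|Du\|^2/\lambda^2=1$ and $\psi\cdot(D-\lambda)u=|\lambda|\sqrt\Gamma$, which proves Eq. (8).

*Abundance of regular atoms.* – Fix $M$. For constants $R\ge1$, $Q$, and $h\le1/4$, set $\Lambda=(M+1)R+d_c$. Call $x$ *generic* if:

1. Its first $M$ growth steps have length at most $R$.
2. $Y(x)\equiv\sum_j(1+r_{xj})^{-4}\le Q$.
3. The distances among atoms within $\Lambda$ of $x$ are at least $\sqrt h$ away from $\Omega$ and differ from one another by at least $h$.

For a generic atom, if $f_l$ has length $r$, every other pair leaving $S_l$ has length at least $r+h$. Condition 2 bounds the sum of the inverse fourth powers of those lengths by a constant. By Eq. (3), a generic atom is therefore regular for large $n$, with $\eta=e^{-cn}$. We now show that, for any $\gamma>0$, the constants can be chosen independently of $N$ and $p$ so that on average at most $\gamma N$ atoms are not generic.

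An atom violating condition 1 lies in a cluster of at most $M$ atoms at linking distance $R$, and this is not the only cluster. Balls of radius $R/2$ about one atom from each cluster are disjoint, so there are at most $2N/R^3$ clusters. Hence at most $2MN/R^3$ atoms violate condition 1, and we fix $R$ large.

The other two conditions use the entropy. Suppose that, for each label $m$, atoms $1,\dots,m-1$ determine a region of volume at most $\chi N$. Let $X$ count the atoms that lie in their own regions. For independent uniform positions, $\langle e^{\theta X}\rangle_0\le(1+\chi e^\theta)^N$. Jensen's inequality gives $\theta\langle X\rangle\le Ns+\ln\langle e^{\theta X}\rangle_0$. Taking $\theta=\ln(1/\chi)$, we obtain

$$
\frac{\langle X\rangle}{N}\le\frac{s_0+\ln2}{\ln(1/\chi)}. \tag{12}
$$

Divide the box into cubic cells of side between 1 and 2. Call an atom *late* if its cell contains at least $J$ atoms with smaller labels. Equation (12) with $\chi=8/J$ makes the late fraction as small as desired, and we fix $J$ accordingly. Apart from late atoms, each cell holds at most $J$ atoms. It thus suffices to make the mean number of *cells* containing a violation an arbitrarily small multiple of $N$.

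For condition 2, the integral of $Y$ over the box is at most $4\pi N/3$, and $Y$ varies by a bounded factor within a cell. At most $CN/Q$ cells contain a violation, and we fix $Q$ large.

Finally, let $x$ satisfy condition 2 but violate condition 3. Select a pair whose length is too close to $\Omega$ if there is one. Otherwise select two pairs whose lengths differ by less than $h$. Let $m$ be the largest label involved. By condition 2, at most $Q'=Q(5+3\Lambda)^4$ atoms lie within $2\Lambda$ of the cell of $m$. The earlier ones among them define a bounded number of thin sets, one of which contains $m$. These sets are spherical shells of thickness at most $2\sqrt h$ or, when both pairs contain $m$, slabs about the bisector plane of two atoms. Those two atoms are at least $\sqrt h$ apart, so the slabs have thickness $O(h/\sqrt h)$.

Collecting these sets in every cell with at most $Q'$ earlier atoms within $2\Lambda$ gives a region with $\chi=O(\sqrt h)$. By Eq. (12), the fraction of such atoms $m$ vanishes as $h\to0$. Each accounts for violations in a bounded number of cells, which completes the estimate.

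To finish, a tree has at most 12 bonds at any atom, since they make angles of at least $60^\circ$. Also, at most $N/\sqrt M$ mergers have $a>\sqrt M$. Indeed, each reduces the number of clusters larger than $\sqrt M$ by one, and such clusters form from two smaller ones at most $N/\sqrt M$ times. We use $\Gamma\le2$ for these mergers and for bonds with a nongeneric end, and Eq. (8) for all others. The upper limit in Eq. (6) is then at most $54M^{-1/2}+72\gamma$. Since $M$ and $\gamma$ are arbitrary, Result 1 follows.

*Density of states.* – The number of eigenvalues in an interval is the total weight that an orthonormal basis places on it. By Result 1, we may therefore count the $\lambda$ of Eq. (4), with mean error $o(N)$ as $n\to\infty$.

Let $N_{\rm cl}(r)$ be the number of clusters at linking distance $r$, so that $N_{\rm cl}(r)-1$ tree bonds are longer than $r$. A bond with generic ends and $a\le M$ has $|\lambda|=e^{-n\phi(r_\tau)+o(n)}$. Adding $r$ to $\Omega$ excludes borderline bonds, and we find

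$$
\#\{\alpha:|\omega_\alpha^2|<e^{-n\phi(r)}\}=3N_{\rm cl}(r)+o(N). \tag{13}
$$

The integrated density of states is thus the cluster count of a continuum percolation problem.

A repulsive tree bond ($U'<0<U''$) gives one real and two imaginary modes. A bond in an attractive tail gives the reverse. If $N_{\rm rep}$ tree bonds are repulsive, the imaginary fraction for large $N$ is

$$
f_{\rm im}=\frac13+\frac{N_{\rm rep}}{3N}+o(1). \tag{14}
$$

It tends to $2/3$ for steep soft spheres and for dilute Born-Mayer and Yukawa gases. It tends to $1/3$ for dilute Morse gases. For generalized LJ potentials it is $2/3-N_{\rm cl}(\sigma)/3N$. At $T=\infty$, this passes from $1/3$ at low density, where almost all atoms are isolated, to $2/3$ at high density.

*Individual eigenvectors.* – A small $\Gamma$ still allows mixing with distant modes of nearly equal frequency. At infinite temperature, we can exclude this for bounded clusters unless the system is exponentially large.

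**Result 2.** Let $T=\infty$ and $\ln N=o(n)$, and fix $M$ and $\gamma>0$. For large $n$, apart from at most $\gamma N$ bonds on average, every tree bond with $b\le M$ yields three eigenvectors of $D$. Each lies within $e^{-cn}$ of a mode of the form (4), one longitudinal and two transverse. At fixed $N$, the choice $M=N$ covers the whole spectrum.

To prove this, take a bond with generic ends and set $t=\sqrt\eta$. Let $D_0$ be the dynamical matrix with $A\cup B$ removed. Call the bond *resonant* if, for either of its two values of $\lambda$, $D_0$ has an eigenvalue within $2t|\lambda|$ of $\lambda$. For prescribed labels $A,B,x,y$, the matrix $D_0$ is independent of the position of $x$. By the slope condition following Eq. (3), each eigenvalue of $D_0$ is resonant for a set of allowed lengths $r_{xy}$ of measure $O(t)$. There are $O(N^{2M})$ choices of labels, so the mean number of resonant bonds is $O(N^{2M+1}t)\to0$.

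For a nonresonant bond, let $u$ be a unit eigenvector with $|\omega^2-\lambda|\le t|\lambda|$. By Eq. (7), the springs leaving $A\cup B$ have total strength at most $2\eta k_-(\tau)\le2\eta M|\lambda|$. The eigenvalue equation outside $A\cup B$ then bounds the norm of that part of $u$ by $4Mt$. Summing the equation over $A\cup B$ gives $\sum_{A\cup B}u_i=O(\eta)$. Equation (10), applied to $u/2$, shows that $u$ is constant on $A$ and on $B$ up to $O(\eta)$.

Hence $u$ is within $O(t)$ of the span of the three tree modes. Its overlap with those of the opposite sign of $\lambda$ is at most $\sqrt\Gamma=O(\eta)$, which fixes its polarization. Conversely, each tree mode has weight $1-O(\eta)$ in its window. The longitudinal and transverse windows must therefore contain at least one and two eigenvectors, respectively. This proves Result 2.

*Inverse participation ratio and phase quotient.* – Equation (4) gives

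$$
{\rm IPR}=\frac1a+\frac1b-\frac3{a+b}. \tag{15}
$$

For $a=1$ and $b=1,2,3,4,\dots$, the values are $1/2,\,1/2,\,7/12,\,13/20,\dots$, tending to 1. This gives a meaning to values between 1/2 and 1, which were noted in Ref. [3]: one atom moves against a recoiling cluster. For $a\ge2$, the IPR is below $1/a$.

An IPR of 1/2 does not by itself imply two atoms. When all the atoms involved are neighbors, the modes with $(a,b)=(1,1)$ have PQ $=-1$, while those with $(1,2)$ have the same IPR and PQ $=-3/5$.

*Collisons.* – Mergers with $a=b=1$ are exactly the pairs of mutual nearest neighbors. Let their number be $N_2$. Each atom ceases to be a single-atom cluster exactly once, so $N-2N_2$ mergers have $a=1<b$. The remaining $N_2-1$ have $a\ge2$. These identities hold at every temperature.

At $T=\infty$, two atoms at distance $r$ are mutual nearest neighbors if a volume $9\pi r^3/4$ is empty. For large $N$, this gives the classical value [13]

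$$
\frac{\langle N_2\rangle}{N}=\frac12\int_0^\infty4\pi r^2e^{-9\pi r^3/4}\,dr=\frac8{27}. \tag{16}
$$

The tree modes are therefore divided as follows.

| Class | Cluster sizes | IPR | Fraction at $T=\infty$ |
|---|---|---|---|
| Atom against atom | $a=b=1$ | $1/2$ | $8/27$ |
| Atom against cluster | $a=1<b$ | from $1/2$ to $1$ | $11/27$ |
| Cluster against cluster | $a\ge2$ | below $1/2$ | $8/27$ |

The first entry also counts true eigenvectors. For fixed $\varepsilon$, as $N,n\to\infty$ with $\ln N=o(n)$, the mean fraction of $\varepsilon$-collisons tends to

$$
\frac8{27}\left(1-e^{-9\pi d_c^3/4}\right). \tag{17}
$$

With the $d_c$ of Ref. [3], the exponential is $e^{-13.5}$.

The lower bound follows from Result 2. For the upper bound, consider an $\varepsilon$-collison on generic atoms $i$ and $j$, and let $f$ be the shortest bond of $i$. The relative displacement across $f$ exceeds 1/2 and $|u_i|\ge0.6$. Equation (9) with $l=1$ then gives $k_-(f)/4\le|\omega^2|\le3k_+(f)$. The same holds for the shortest bond of $j$. If the two bonds were different, their lengths would differ by at least $h$, contradicting Eq. (3) for large $n$. Thus $i$ and $j$ are mutual nearest neighbors. By orthogonality, a pair carries at most three collisons, and each nongeneric atom carries at most eight. This proves the upper bound, with no restriction on how fast $N$ grows.

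*Translatons.* – Tree modes with $a=1$ and $b\to\infty$ have a positive population at $T=\infty$. For large $N$, the surroundings of an atom form a Poisson process. Take a half-space at distance $r$ from the atom and tile it with cubes of side $r/4$. For large $r$, the occupied cubes percolate [14]. With positive probability, all cubes within $2r$ of the atom then belong to an infinite occupied cluster, while the rest of that ball is empty. Atoms in adjacent cubes are closer than $r$, so the chosen atom merges with an infinite cluster.

Result 1 establishes these translatons as sharp resonances for all $N$. Result 2 establishes them as eigenvectors when $n\to\infty$ is taken before $N\to\infty$.

### B. Normal modes in the Lennard-Jones gas

We now take $T=\infty$ and the untruncated potential $U=U_0[(\sigma/r)^{12}-(\sigma/r)^6]$ at any density. Constants may depend on $U_0$, $\sigma$, and $d_c$, but not on $N$. The total stiffness $W_i=\sum_jk_+(r_{ij})$ satisfies

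$$
{\rm Prob}(W_i>t)\le Ct^{-3/14}. \tag{18}
$$

Indeed, for $t\ge1$, an atom lies within $t^{-1/14}$ of $i$ with probability $O(t^{-3/14})$. More distant atoms contribute a mean $O(t^{11/14})$, to which Markov's inequality applies.

*Density of states.* – As $\lambda\to\infty$, uniformly in $N$,

$$
\langle\#\{\omega^2>\lambda\}\rangle\simeq\frac{2\pi}3(N-1)\left(\frac{312\,U_0\sigma^{12}}\lambda\right)^{3/14},\qquad
\frac{\langle\#\{\omega^2<-\lambda\}\rangle}{\langle\#\{\omega^2>\lambda\}\rangle}\to\frac2{13^{3/14}}\approx1.15. \tag{19}
$$

These are the counts for isolated pairs, whose eigenvalues are $2U''$ and, twice, $2U'/r\simeq-2U''/13$.

To control the other atoms, set $r_\lambda=\lambda^{-1/14}$ and call a pair short if $r<\Theta r_\lambda$. On average, $O(Nr_\lambda^6)$ short pairs touch another short pair. The remaining springs on an atom have a total stiffness with mean $o(\lambda)$ and variance at most $C\Theta^{-25}\lambda^2r_\lambda^3$. Pin every atom for which this total exceeds $\delta\lambda$. By Chebyshev's inequality and eigenvalue interlacing, the mean counts change by at most $CN\Theta^{-25}\delta^{-2}r_\lambda^3$. After pinning, the remaining springs shift eigenvalues by at most $2\delta\lambda$. Letting $\lambda\to\infty$, then $\Theta\to\infty$, then $\delta\to0$ proves Eq. (19).

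A small excess of imaginary modes was tentatively attributed to finite size in Ref. [4]. Equation (19) shows that, at least in the tails, an excess persists at all sizes.

*Collisons and translatons.* – Although pairs determine the tails, they do not determine the bulk of the spectrum.

**Result 3.** For all sufficiently large $N$ and all $\varepsilon\le1/10$, the mean fraction $\Phi$ of modes that are $\varepsilon$-collisons or $\varepsilon$-translatons obeys

$$
\Phi\le C\varepsilon^{1/5}+Ce^{-cN}. \tag{20}
$$

The exponent in Eq. (20) cannot be raised: for $\varepsilon\le cN^{-5}$, the mean fraction of $\varepsilon$-collisons is at least $c\varepsilon^{1/5}$.

The reason is that a third atom always feels the motion. Write $K=q\,1-w\hat r\hat r^T$. In units with $U_0=\sigma=1$,

$$
q=6r^{-8}-12r^{-14},\qquad w-2q=36r^{-8}-144r^{-14}.
$$

Both are positive and decreasing for $r\ge2\sigma$. Consider two bonds with $2\sigma\le r_1<r_2$ and arbitrary directions. The matrix $w_1\hat r_1\hat r_1^T-w_2\hat r_2\hat r_2^T$ has at most one positive eigenvalue, and its trace is at least $2(q_1-q_2)$. One eigenvalue of $K_1-K_2$ is therefore at most $-(q_1-q_2)$, and the other two are at least $q_1-q_2$. For every unit vector $v$,

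$$
|(K_1-K_2)v|\ge q_1-q_2\ge c\,r_1^{-9}\min(r_2-r_1,\sigma). \tag{21}
$$

This includes the case $K_2=0$, $r_2=\infty$.

Fix finitely many cones of half-angle $30^\circ$ at atom $i$, whose axes come within $30^\circ$ of every direction. In each cone, select the nearest atom $z$ with $2\sigma\le r_{iz}\le N^{1/3}/4$. These atoms exist except with probability $Ce^{-cN}$, and all moments of $r_{iz}$ are bounded uniformly in $N$.

Suppose that $i$ and $j$ carry an $\varepsilon$-collison with polarization $v$. Choose a cone whose axis is within $30^\circ$ of the direction from $j$ to $i$, so that $r_{jz}\ge r_{iz}+r_{ij}/2$. The eigenvalue equation at $i$ gives $|\omega^2|\le4W_i$. The equation at $z$ then gives $|(K_{zi}-K_{zj})v|\le6\varepsilon(W_i+W_z)$. For a translaton, the same holds in any cone with $K_{zj}$ omitted. Let $\ell$ be the smaller of $\sigma$ and the nearest neighbor distance of $i$. By Eq. (21), either kind of mode requires

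$$
\ell\le\theta\,(W_i+W_z),\qquad\theta=C\varepsilon r_{iz}^9, \tag{22}
$$

in at least one cone.

Condition on $i$ and $z$. The other atoms are independent, each with probability density at most $2/N$, so ${\rm Prob}(\ell<r)\le Cr^3$. Condition further on $\ell$ and, if $\ell<\sigma$, on the nearest neighbor. The conditioned atoms contribute at most $C\ell^{-14}$ to $W_i+W_z$, and the contribution of the others obeys Eq. (18). The probability of Eq. (22) is thus at most

$$
{\rm Prob}(\ell^{15}\le C\theta)+C\big\langle(\theta/\ell)^{3/14}\big\rangle\le C\theta^{1/5}
$$

for $\theta\le1$. The bound $C\theta^{1/5}$ is trivial for $\theta>1$. Averaging over $z$, summing over the cones, and allowing eight modes per atom proves Eq. (20).

For the lower bound, condition on atoms 1 and 2 being a distance $r\le cN^{-1/3}$ apart. Let $D'$ be $D$ without their spring, and let $\Pi$ project onto their three opposite displacements. The norm of $D'$ is at most twice the largest total stiffness in $D'$. By the argument for Eq. (18), $\|D'\|\le k_-(r)/2$ except with probability $CNr^3\le1/4$. Weyl's inequality then gives three eigenvectors with $|\omega^2|\ge3k_-(r)/2$. Applying $1-\Pi$ to their eigenvalue equation yields

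$$
\|(1-\Pi)u\|\le\frac{\|(1-\Pi)D'\Pi\|}{k_-(r)}\le\frac2{k_-(r)}\sum_{z>2}\|K_{z1}-K_{z2}\|. \tag{23}
$$

With probability at least $7/8$, no third atom lies within a suitable small fixed distance of the pair. Beyond that distance, $K$ has bounded variation as a function of position, uniformly in $N$, so the mean contribution to the sum is $O(r)$. By Markov's inequality, all the estimates hold together with probability at least 1/2, and the right side of Eq. (23) is then at most $Cr^{15}$. The mean number of pairs with $Cr^{15}\le\varepsilon/2$ is of order $N\varepsilon^{1/5}$, which completes the proof.

Exact collisons and translatons thus have zero weight in the infinite LJ gas. This is compatible with the pronounced peak at IPR $=1/2$ and PQ $=-1$ in Ref. [3], because the exponent is small. Tightening the tolerance by a factor of 32 only halves $\varepsilon^{1/5}$.

## IV. Concluding remarks

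Our results support the proposal of Ref. [3] that fluid modes have a simple limit with collisional and translational character, and they complete that description. For steep potentials, collisons and translatons belong to a single family in which two clusters move rigidly against one another. Collisons make up $8/27$ of this family at infinite temperature, and modes with several atoms on both sides are equally numerous. The same family describes correlated liquids, with populations set by the number of mutual nearest neighbors.

The limit also depends on the potential. Ideal gas configurations can have an imaginary fraction near $1/3$ or near $2/3$, while steep soft spheres approach $2/3$ even at liquid and solid densities. Equal numbers of real and imaginary modes are therefore not a general criterion for the gas phase.

Several questions remain open. We have not obtained a rate of convergence in $n$, so the steep-limit fractions are not quantitative predictions for $n=12$. We have not determined whether translatons remain eigenvectors, as opposed to sharp resonances, when $N\to\infty$ is taken first. Many-body potentials also lie outside our analysis.

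## Data Availability

No simulations were performed and no data were generated.

## References

[1] R. M. Stratt, Acc. Chem. Res. **28**, 201 (1995).

[2] T. Keyes, J. Phys. Chem. A **101**, 2921 (1997).

[3] J. Moon, L. Lindsay, and T. Egami, Phys. Rev. E **108**, 014601 (2023); arXiv:2304.09778.

[4] J. Moon, S. Thébaud, L. Lindsay, and T. Egami, Phys. Rev. Research **6**, 013206 (2024); arXiv:2210.06218.

[5] J. Moon, arXiv:2601.15233 (2026); arXiv:2603.22266 (2026).

[6] R. E. Larsen and R. M. Stratt, Chem. Phys. Lett. **297**, 211 (1998); J. Chem. Phys. **110**, 1036 (1999).

[7] A. Cavagna, I. Giardina, and G. Parisi, Phys. Rev. Lett. **83**, 108 (1999).

[8] M. B. Hastings, Phys. Rev. Lett. **90**, 148702 (2003).

[9] A. Amir, Y. Oreg, and Y. Imry, Phys. Rev. Lett. **105**, 070601 (2010).

[10] N. Read, Phys. Rev. E **72**, 036114 (2005); arXiv:cond-mat/0504268.

[11] J. B. Kruskal, Proc. Am. Math. Soc. **7**, 48 (1956).

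[12] R. C. Prim, Bell Syst. Tech. J. **36**, 1389 (1957).

[13] T. F. Cox, Biometrics **37**, 367 (1981).

[14] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999).
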